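\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\phi=\varphi
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Thresholds for asymmetric Ramsey properties]{A short proof of the upper bound on thresholds for asymmetric Ramsey properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be graphs and let $p\geq Cn^{-1/m_2(G,H)}$. Under a balancedness condition on $H$, Kohayakawa, Schacht, and Sp\"ohel proved that with probability $1-o(1)$ the random graph $\Gnp$ has no edge-coloring in red and blue that avoids both a red $G$ and a blue $H$. Mousset, Nenadov, and Samotij later removed the condition, using hypergraph containers. We give a short elementary proof that does not need the condition either.

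A potential function shows that one can rarely select an edge from each of many independent random copies of $H$ without forming a copy of $G$. A first moment count transfers this statement to $\Gnp$. Besides the inequalities of Markov, Chebyshev, and Cauchy--Schwarz, the proof uses only Ramsey's theorem and the Harris inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ramsey properties of random graphs}
For graphs $F$, $G$, and $H$ we write $F\to(G,H)$ if, however the edges of $F$ are colored red and blue, there is a red copy of $G$ or a blue copy of $H$. The question of when the binomial random graph $\Gnp$ has such a property goes back to Frankl and R\"odl~\cite{FR} and to {\L}uczak, Ruci\'nski, and Voigt~\cite{LRV}. R\"odl and Ruci\'nski~\cite{RR93,RR95} answered it in the symmetric case $G=H$.

A graph $G$ has $v_G$ vertices and $e_G$ edges. It is \emph{nonempty} if $e_G\geq1$, and a \emph{matching} if no two of its edges meet. If $G$ is not a matching, its \emph{$2$-density} is
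\[
 m_2(G):=\max\left\{\frac{e_J-1}{v_J-2}\colon J\seq G,\ v_J\geq3\right\}.
\]
For two colors, the result of R\"odl and Ruci\'nski is the following.

\begin{theorem}[\cite{RR93,RR95}]\label{thm:RR}
If $G$ contains a cycle, then there are $c,C>0$ such that $\PP(\Gnp\to(G,G))$ tends to $0$ for $p\leq cn^{-1/m_2(G)}$ and to $1$ for $p\geq Cn^{-1/m_2(G)}$.
\end{theorem}

The two halves of such a result are known as its $0$-statement and its $1$-statement. Further proofs of the $1$-statement are due to Friedgut, R\"odl, and Schacht~\cite{FRS} and to Conlon and Gowers~\cite{CG}. Nenadov and Steger~\cite{NS} found a short derivation from the container theorem of Balogh, Morris, and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}.

\subsection{Asymmetric Ramsey properties}
For $G$ not a matching and $H$ nonempty, put
\[
 m_2(G,H):=\max\left\{\frac{e_J}{v_J-2+1/m_2(G)}\colon J\seq H,\ e_J\geq1\right\}.
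\]
If $J=H$ is the only maximizer, $H$ is called \emph{strictly balanced with respect to $d_2(G,\cdot)$}. Kohayakawa and Kreuter~\cite{KK} conjectured that, for graphs $G$ and $H$ that contain cycles and satisfy $m_2(G)\leq m_2(H)$, Theorem~\ref{thm:RR} extends to the property $\Gnp\to(G,H)$ with $m_2(G,H)$ in place of $m_2(G)$. They proved this when $G$ and $H$ are cycles. Kohayakawa, Schacht, and Sp\"ohel obtained the following general $1$-statement.

\begin{theorem}[{\cite[Theorem~4]{KSS}}]\label{thm:KSS}
Suppose that neither $G$ nor $H$ is a matching and that $H$ is strictly balanced with respect to $d_2(G,\cdot)$. Then, for some $C>0$, we have $\PP(\Gnp\to(G,H))\to1$ whenever $p\geq Cn^{-1/m_2(G,H)}$.
\end{theorem}

Their proof is an induction on $e_G$, in which each step exposes $\Gnp$ in two rounds and works with locally dense graphs. Gugelmann, Nenadov, Person, \v{S}kori\'c, Steger, and Thomas~\cite{GNPSST} gave a proof by containers, which also covers hypergraphs and more colors. Mousset, Nenadov, and Samotij~\cite{MNS} then removed the balancedness assumption by combining containers with a random graph whose edges have types and weights. The $0$-statement was completed by Christoph, Martinsson, Steiner, and Wigderson~\cite{CMSW}, so the conjecture is now a theorem.

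\subsection{Our results}
We give a new proof of Theorem~\ref{thm:KSS}. Balancedness plays no role in it, and we obtain the following stronger statement.

\begin{theorem}[Main result]\label{thm:main}
Let $G$ be a graph that is not a matching, and let $H$ be a nonempty graph. There is a constant $C>0$ such that, for every $p=p(n)\geq Cn^{-1/m_2(G,H)}$,
\[
 \lim_{n\to\infty}\PP\big(\Gnp\to(G,H)\big)=1\,.
\]
\end{theorem}

Since $m_2(G,G)=m_2(G)$, this also contains the $1$-statement of Theorem~\ref{thm:RR}. The statement of Theorem~\ref{thm:main} is known from~\cite{MNS}; what we contribute is the proof.

\subsection{An alternative to the container method}
The proofs in~\cite{GNPSST,MNS} have two substantial parts. The first is the container theorem, which places the red graph in a container determined by a small fingerprint. The second is a union bound over the fingerprints inside $\Gnp$, set against the inequality of Janson or of Suen. In the asymmetric case there are too many fingerprints for this. One must restrict to those covered by copies of $H$ and estimate their number, and this is where balancedness or typed graphs enter. Short proofs of the container theorem~\cite{CS,NP} reduce the first part but do not affect the second.

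We replace both parts. To a $G$-free graph $S$ we assign a potential: the expected number of edges that must be deleted from a sparse random graph to make its union with $S$ free of $G$. The potential is bounded, while for a constant proportion of the copies of $H$ every edge would raise it by a constant. A short induction then shows that a long sequence of \emph{independent} random copies of $H$ is exponentially unlikely to have a $G$-free transversal. To pass to $\Gnp$, we count the sequences of edge-disjoint copies of $H$ that have such a transversal. If $\Gnp\not\to(G,H)$, then all its sequences do, which is far more than expected. No fingerprints are enumerated and no exponential tail inequality is needed.

Several ideas are borrowed. Recording only those edges that make measurable progress is the principle behind containers, going back to Kleitman and Winston~\cite{KW}; it also underlies mistake bounds in learning theory~\cite{Lit}. The closest relative of our potential is in the hard-core container lemma of Campos and Samotij~\cite[Theorem~B]{CS}, who in effect track the \emph{probability} that the union of $S$ with a random set is independent. Tracking the number of deletions instead lets the Cauchy--Schwarz inequality do the work of their Proposition on decreasing families and of Janson's inequality. We apply Ramsey's theorem as Nenadov and Steger~\cite{NS} do. Markov's inequality for sequences of disjoint copies is the device behind the deletion lemma of R\"odl and Ruci\'nski~\cite{RR95} (see also~\cite[Lemma~2.1]{Nen}). The use of the Harris inequality to dispose of an upper tail is taken from~\cite{KSS}.

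\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and proves two standard estimates. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} comments on more colors and on the error probability.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ and $H$ are as in Theorem~\ref{thm:main}, and $n$ is large in terms of $G$ and~$H$. Graphs on $[n]$ are identified with their edge sets, and we write $A+e$ and $A-e$ for $A\cup\{e\}$ and $A\setminus\{e\}$. A graph is \emph{$G$-free} if it contains no copy of $G$.

\subsection{Basic inequalities}
Set
\[
 q:=n^{-1/m_2(G)}\qquad\text{and}\qquad M:=n^2q\,.
\]
Since $G$ contains a path with two edges, $m_2(G)\geq1$ and hence $M\geq n$. As $n$ is large, $q\leq1/2$. For a nonempty graph $F$ let
\[
 \Phi_F(p):=\min\{n^{v_J}p^{e_J}\colon J\seq F,\ e_J\geq1\}\,.
\]
Every nonempty $J\seq G$ satisfies $e_J-1\leq m_2(G)(v_J-2)$, and every nonempty $J\seq H$ satisfies $e_J/m_2(G,H)\leq v_J-2+1/m_2(G)$. Hence, for $C\geq1$ and $p\geq Cn^{-1/m_2(G,H)}$,
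\begin{equation}\label{eq:Phi}
 \Phi_G(q)\geq M\qquad\text{and}\qquad\Phi_H(p)\geq CM\,.
\end{equation}

\subsection{Counting copies}
Let $F$ be a nonempty graph and $A\seq K_n$. We denote by $X_F(A)$ the number of copies of $F$ in $A$, and we set $N_F:=X_F(K_n)$. If $d(e)$ is the number of copies of $F$ in $A$ that contain the edge $e$, we set $Y_F(A):=\sum_e d(e)^2$. For any set $T$ of edges, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \#\{\text{copies of $F$ in $A$ with an edge in $T$}\}\leq\sum_{e\in T}d(e)\leq\sqrt{|T|\,Y_F(A)}\,.
\end{equation}

\begin{lemma}\label{lem:moment}
For every nonempty graph $F$ there is $\kappa_F\geq1$ such that, for all $n\geq v_F$ and $0<p\leq1$,
\[
 \Var X_F(\Gnp)\leq\EE\,Y_F(\Gnp)\leq\kappa_F\,\frac{(N_Fp^{e_F})^2}{\Phi_F(p)}\,.
\]
\end{lemma}

\begin{proof}
The quantity $Y_F(A)$ is the sum of $|E(F')\cap E(F'')|$ over all ordered pairs $(F',F'')$ of copies of $F$ in $A$, including those with $F'=F''$. Edge-disjoint copies appear in $\Gnp$ independently, and the covariance of any other pair is at most the probability that both appear. This gives the first inequality.

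For a nonempty $J\seq F$, there are $O(n^{2v_F-v_J})$ pairs in $K_n$ whose intersection is isomorphic to $J$, and each appears with probability $p^{2e_F-e_J}$. Their contribution to $\EE\,Y_F(\Gnp)$ is therefore $O(n^{2v_F}p^{2e_F}/\Phi_F(p))$. Now sum over $J$ and use $N_F=\Theta(n^{v_F})$.
\end{proof}

\subsection{Other preliminaries}
We need Ramsey's theorem in its usual counting form.

\begin{lemma}\label{lem:ramsey}
There is $\gamma=\gamma(G,H)\in(0,1)$ such that every $B\seq K_n$ satisfies $X_G(B)\geq\gamma N_G$ or $X_H(K_n\setminus B)\geq\gamma N_H$.
\end{lemma}

\begin{proof}
By Ramsey's theorem there is $r\geq\max\{v_G,v_H\}$ with $K_r\to(G,H)$. Let $1/\gamma$ be the number of copies of $G$ in $K_r$ plus the number of copies of $H$ in $K_r$. Color $B$ red and $K_n\setminus B$ blue. If both inequalities failed, the expected total number of red copies of $G$ and blue copies of $H$ on a uniformly random set of $r$ vertices would be less than~$1$. But every such set carries at least one.
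\end{proof}

A family of graphs on $[n]$ is \emph{decreasing} if it is closed under deleting edges.

\begin{theorem}[Harris~\cite{Har}]\label{thm:harris}
If $\cA$ and $\cB$ are decreasing, then
\[
 \PP(\Gnp\in\cA\cap\cB)\geq\PP(\Gnp\in\cA)\,\PP(\Gnp\in\cB)\,.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a sequence $(H_1,\dots,H_t)$ of copies of $H$ in $K_n$ \emph{bad} if some $G$-free graph contains an edge of each $H_i$. The copies may overlap or coincide, so there are $N_H^t$ sequences in all. Throughout, $\gamma$ is the constant of Lemma~\ref{lem:ramsey}.

\begin{lemma}[Main lemma]\label{lem:main}
There is a constant $L=L(G,H)\geq1$ such that, for every $t\geq0$, at most $L^M(1-\gamma/2)^tN_H^t$ sequences of length $t$ are bad.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a constant $b\geq1$ with $L(1-\gamma/4)^b\leq1/2$, and set
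\[
 t:=\lceil bM\rceil\leq2bM\qquad\text{and}\qquad C:=256\,b\,e_H\kappa_H/\gamma^2\,.
\]
Let $p\geq Cn^{-1/m_2(G,H)}$, and write $\Gamma:=\Gnp$ and $\mu:=\EE\,X_H(\Gamma)=N_Hp^{e_H}$. Let $Z$ be the number of bad sequences of $t$ pairwise edge-disjoint copies of $H$ in $\Gamma$. A given sequence of $t$ edge-disjoint copies lies in $\Gamma$ with probability $p^{e_Ht}$, so Lemma~\ref{lem:main} yields
\begin{equation}\label{eq:EZ}
 \EE Z\leq L^M(1-\gamma/2)^t\mu^t\,.
\end{equation}

Consider the family
\[
 \cD:=\big\{A\seq K_n\colon Y_H(A)\leq2\kappa_H\mu^2/(CM)\big\}\,.
\]
By Lemma~\ref{lem:moment} and~\eqref{eq:Phi}, the inequalities of Markov and Chebyshev give
\begin{equation}\label{eq:typical}
 \PP(\Gamma\in\cD)\geq\frac12\qquad\text{and}\qquad
 \PP\big(X_H(\Gamma)<(1-\gamma/8)\mu\big)\leq\frac{64\kappa_H}{\gamma^2CM}\leq\frac1M\,.
\end{equation}

Suppose that $\Gamma\not\to(G,H)$, that $\Gamma\in\cD$, and that $X_H(\Gamma)\geq(1-\gamma/8)\mu$. In a coloring with no red $G$ and no blue $H$, the red graph is $G$-free and contains an edge of every copy of $H$ in $\Gamma$. So \emph{every} sequence of copies of $H$ in $\Gamma$ is bad. Now choose $t$ edge-disjoint copies one after another. At each step the earlier copies occupy at most $2be_HM$ edges, and by~\eqref{eq:CS} these edges rule out at most
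\[
 \sqrt{2be_HM\cdot2\kappa_H\mu^2/(CM)}=\gamma\mu/8
\]
copies. At least $(1-\gamma/4)\mu$ choices remain, and therefore $Z\geq(1-\gamma/4)^t\mu^t$.

By~\eqref{eq:EZ}, Markov's inequality, and $1-\gamma/2\leq(1-\gamma/4)^2$, the probability that $Z$ is this large is at most $L^M(1-\gamma/4)^t\leq2^{-M}$. Together with~\eqref{eq:typical}, this shows that
\[
 \PP\big(\Gamma\not\to(G,H)\text{ and }\Gamma\in\cD\big)\leq2^{-M}+1/M\,.
\]
Both events on the left are decreasing, and the second has probability at least $1/2$. Theorem~\ref{thm:harris} thus gives $\PP(\Gamma\not\to(G,H))\leq2(2^{-M}+1/M)$, which tends to $0$ since $M\geq n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
Let $Q:=G_{n,q}$ and $\delta:=\gamma^2/(2\kappa_G)$. The random graph $Q$ is auxiliary and serves only to define the potential.

\begin{definition}\label{def:potential}
For $S,A\seq K_n$ let
\[
 \tau(S,A):=\min\big\{|T|\colon T\seq K_n\text{ and }S\cup(A\setminus T)\text{ is $G$-free}\big\}\,,
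\]
with $\tau(S,A):=\infty$ if $S$ contains a copy of $G$. The \emph{potential} of $S$ is
\[
 \phi(S):=\EE\,\tau(S,Q)\,.
\]
For $G$-free $S$, an edge $e\in K_n$ is \emph{expensive for $S$} if $\phi(S+e)\geq\phi(S)+\delta$, and \emph{cheap} otherwise.
\end{definition}

If $S$ is $G$-free, then $T=Q$ is an admissible choice, and hence
\begin{equation}\label{eq:bounded}
 0\leq\phi(S)\leq\EE|Q|\leq M\,.
\end{equation}
The following claim, proved in Section~\ref{sec:claim}, says that the potential is nevertheless easy to raise.

\begin{claim}\label{clm:expensive}
For every $G$-free $S$, at least $\gamma N_H$ copies of $H$ in $K_n$ consist entirely of edges that are expensive for $S$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $H_1,\dots,H_t$ be independent uniformly random copies of $H$ in $K_n$. Let $\beta_t(S)$ be the probability that some $G$-free graph contains $S$ as well as an edge of each $H_i$. We show by induction on $t$ that, for every $S\seq K_n$,
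\begin{equation}\label{eq:induction}
 \beta_t(S)\leq w(S)(1-\gamma/2)^t\,,\qquad\text{where}\quad w(S):=(2e_H)^{(M-\phi(S))/\delta}\,.
\end{equation}
The case $S=\emptyset$ is the lemma, with $L:=(2e_H)^{1/\delta}$.

If $S$ contains a copy of $G$, then both sides of~\eqref{eq:induction} are $0$, so let $S$ be $G$-free. For $t=0$ the inequality holds because $w(S)\geq1$ by~\eqref{eq:bounded}. Let $t\geq1$ and condition on $H_1$. Ignoring $H_1$, we see that the conditional probability of our event is at most
\[
 \beta_{t-1}(S)\leq w(S)(1-\gamma/2)^{t-1}\,.
\]
If all edges $e$ of $H_1$ are expensive for $S$, then each of them has $w(S+e)\leq w(S)/(2e_H)$. The $G$-free graph must contain one of these edges, so in this case the conditional probability is at most
\[
 \sum_{e\in E(H_1)}\beta_{t-1}(S+e)\leq\frac12\,w(S)(1-\gamma/2)^{t-1}\,.
\]
By Claim~\ref{clm:expensive}, the factor $1/2$ is gained with probability at least $\gamma$. Averaging over $H_1$ gives~\eqref{eq:induction}.
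\end{proof}

\subsection{Proof of Claim~\ref{clm:expensive}}\label{sec:claim}
The idea is that a cheap edge is rarely among the deleted edges. If the cheap edges spanned many copies of $G$, some of these copies would survive in $Q$.

\begin{proof}[Proof of Claim~\ref{clm:expensive}]
Let $B$ be the set of edges that are cheap for $S$. By Lemma~\ref{lem:ramsey} it suffices to show that $X_G(B)<\gamma N_G$. For each outcome of $Q$ fix a set $T=T(Q)$ attaining the minimum in $\tau(S,Q)$. By minimality, $T\seq Q$.

Fix $e\in B$, and let $\cP_e$ be the event that $\tau(S,Q+e)>\tau(S,Q-e)$. This event is independent of whether $e\in Q$. If $e\in T$, then $e\in Q$, and $\cP_e$ holds because $T-e$ is admissible for $\tau(S,Q-e)$. Hence
\begin{equation}\label{eq:deleted}
 \PP(e\in T)\leq q\,\PP(\cP_e)\,.
\end{equation}
On the other hand, we always have
\[
 \tau(S+e,Q)\geq\tau(S,Q+e)\geq\tau(S,Q)\,,
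\]
since a set that is admissible for one of these minima is admissible for the next. If $e\notin Q$ and $\cP_e$ holds, then the second inequality is strict, and its two sides differ by at least $1$. Taking expectations and recalling that $e$ is cheap, we obtain
\begin{equation}\label{eq:increment}
 \delta>\phi(S+e)-\phi(S)\geq(1-q)\,\PP(\cP_e)\geq\PP(\cP_e)/2\,.
\end{equation}
By~\eqref{eq:deleted} and~\eqref{eq:increment}, every $e\in B$ lies in $T$ with probability at most $2\delta q$. Therefore
\[
 \EE|T\cap B|\leq\binom n2\cdot2\delta q\leq\delta M\,.
\]

Since $Q\setminus T$ is $G$-free, every copy of $G$ in $Q\cap B$ has an edge in $T\cap B$. So~\eqref{eq:CS} gives $X_G(Q\cap B)\leq\sqrt{|T\cap B|\,Y_G(Q)}$. We take expectations and apply the Cauchy--Schwarz inequality, followed by Lemma~\ref{lem:moment} and~\eqref{eq:Phi}:
\[
 X_G(B)\,q^{e_G}\leq\sqrt{\EE|T\cap B|\cdot\EE\,Y_G(Q)}
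 \leq\sqrt{\delta M\cdot\frac{\kappa_G(N_Gq^{e_G})^2}{M}}
 =\frac{\gamma}{\sqrt2}\,N_G\,q^{e_G}\,.
\]
Thus $X_G(B)<\gamma N_G$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

With small changes the argument handles any number of colors, and so recovers the whole main theorem of~\cite{MNS}. Suppose that nonempty graphs $G_1,\dots,G_k$ are forbidden in $k$ colors and $H$ in one more. Let $G$ be a graph of largest $2$-density among the $G_i$, assumed not to be a matching, and define $q$ and $M$ as before. Then $\Phi_{G_i}(q)\geq M$ for all $i$. Take $\gamma$ from the $(k+1)$-color version of Lemma~\ref{lem:ramsey}, and let $\delta:=\gamma^2/(2\max_i\kappa_{G_i})$. Replace $S$ by a tuple $(S_1,\dots,S_k)$ with potential $\phi=\sum_i\phi_i(S_i)$, where $\phi_i$ is defined using $G_i$.

If each $S_i$ is $G_i$-free, the proof of Claim~\ref{clm:expensive} shows that the edges that are cheap for $S_i$ span fewer than $\gamma N_{G_i}$ copies of $G_i$. Hence at least $\gamma N_H$ copies of $H$ consist of edges that are expensive for all the $S_i$. In the induction one now chooses an edge of $H_1$ together with its color, so the weight becomes $w=(2ke_H)^{(kM-\phi)/\delta}$. The passage to $\Gnp$ stays the same.

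We used Chebyshev's inequality in~\eqref{eq:typical} to keep the proof elementary. Janson's inequality~\cite{Jan} replaces the bound $1/M$ there by $\exp(-\Omega(M))$. The rest of the proof then shows that $\Gnp\not\to(G,H)$ has probability at most $\exp(-\Omega(n^{2-1/m_2(G)}))$.

\end{document}
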